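# De Giorgi's formula on arbitrary open sets in Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunardi, Miranda and Pallara recovered the variation of a BV function on a convex open subset of Wiener space from the short-time behaviour of the Neumann Ornstein–Uhlenbeck semigroup. We remove convexity and assume nothing in its place. On every open set their formula holds as a limit in mean square over time, and as an ordinary limit for the resolvent. The ordinary limit for the semigroup holds on all open sets if and only if the space is finite dimensional. On convex sets we remove all their other hypotheses and obtain the sharp decay rate.

## 1. Introduction

Let $X$ be a separable Banach space, possibly finite dimensional, with a centred nondegenerate Gaussian measure $\gamma$ and Cameron–Martin space $(H,\langle\cdot,\cdot\rangle,|\cdot|)$. We write $\nabla$ for the $H$-gradient and $P_t$ for the Ornstein–Uhlenbeck semigroup on $X$. Put
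$$\mathcal B=BV(X,\gamma)\cap L^2(X,\gamma),$$
and let $Du$ be the $H$-valued derivative measure $D_\gamma u$ of $u\in\mathcal B$.

Let $\Omega\subset X$ be open. As in [LMP], $W^{1,2}(\Omega)$ is the domain of the closure in $L^2(\Omega,\gamma)$ of $\nabla$, defined on restrictions of Lipschitz functions. Closability follows by integrating by parts against Lipschitz functions supported in $\Omega$. Let $T_t=e^{tL}$ be the semigroup of the Dirichlet form $\int_\Omega|\nabla v|^2d\gamma$. We write $T_tu$ for $T_t(u|_\Omega)$ and set
$$G_u(t)=G_u^\Omega(t)=\int_\Omega|\nabla T_tu|\,d\gamma .$$

### Previous results

For $\Omega=X$, De Giorgi's formula $G_u(0+)=|Du|(X)$ is proved in [FH, AMMP]. The main theorem of [LMP] says that if $\Omega$ is **convex**, $u\in\mathcal B$ and $|Du|(\partial\Omega)=0$, then
$$G_u(t)\le|Du|(\Omega),\qquad \lim_{t\to0}G_u(t)=|Du|(\Omega).\tag{1}$$

The strongest later result I know in infinite dimensions is due to Angiuli, Ferrari and Pallara [AnFP]. They characterise square-integrable BV functions defined only on $\Omega$, for measures $e^{-U}\gamma$ on a Hilbert space. They assume that $U$ is convex and $C^2$ with $H$-Lipschitz gradient, and that $\Omega$ is open and convex with a sufficiently regular $H$-distance function.

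Addona, Menegatti and Miranda [AMM] develop BV theory on arbitrary open sets. Their semigroup result is a sufficient condition involving $P_t$, and they point out that the methods available for $T_t$ depend essentially on convexity. In finite dimensions, De Giorgi's formula is known on regular Euclidean domains [AMPP]. Sturm's gradient estimates on nonconvex domains [Stu] require a lower bound on the second fundamental form.

### New results

**Theorem 1.** *Let $\Omega\subset X$ be any open set and let $u\in\mathcal B$.*

*(a) For every $t>0$,*
$$\Big(\frac1t\int_0^tG_u(s)^2ds\Big)^{1/2}\le\frac{3\sqrt3}{4}\,|Du|(X).$$

*(b) If $|Du|(\partial\Omega)=0$, then*
$$\lim_{t\to0}\frac1t\int_0^t\big(G_u(s)-|Du|(\Omega)\big)^2ds=0,$$
*and*
$$\liminf_{t\to0}G_u(t)=\lim_{\lambda\to\infty}\int_\Omega|\nabla\lambda(\lambda-L)^{-1}u|\,d\gamma=|Du|(\Omega).$$

The boundary hypothesis in (b) is needed. For $\Omega=\mathbb R\setminus\{0\}$ and $u=1_{(0,\infty)}$ we have $T_t=P_t$ but $|Du|(\Omega)=0$. I do not claim that the constant in (a) is optimal.

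The next theorem determines the spaces in which the time average can be omitted.

**Theorem 2.** *(a) If $\dim X<\infty$, then $\lim_{t\to0}G_u(t)=|Du|(\Omega)$ for every open $\Omega$ and every $u\in\mathcal B$ with $|Du|(\partial\Omega)=0$.*

*(b) If $\dim X=\infty$, there are a (disconnected) open set $\Omega$ and $u\in W^{1,1}(X,\gamma)\cap C_b(X)$ such that $\gamma(\partial\Omega)=|Du|(\partial\Omega)=0$ and $\limsup_{t\to0}G_u(t)=\infty$.*

Under convexity, every other hypothesis in (1) can be dropped. Let $U:X\to(-\infty,+\infty]$ be Borel, with $h\mapsto U(x+h)$ convex on $H$ for every $x$. Suppose that $\nu=e^{-U}\gamma$ is finite and nonzero. This includes the restriction of $\gamma$ to any Borel convex set of positive measure, even one with empty interior. Define $W^{1,p}(\nu)$ for $p=1,2$, and $T_t$, by closure from bounded Lipschitz functions, using $\nu$ in place of $\gamma|_\Omega$.

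Fix an orthonormal basis $(h_i)$ of $H$ whose coordinates $x_i=\hat h_i$ belong to $X^*$. For each $n$ write $x=(z,y)$, where $z=(x_1,\dots,x_n)$, so that $\gamma=\gamma_n\otimes\gamma_n^\perp$. Put
$$\rho_y(z)=(2\pi)^{-n/2}e^{-U(z,y)-|z|^2/2},\qquad O_y=\operatorname{int}\{\rho_y>0\},\qquad u_y=u(\cdot,y).$$
For $u\in L^1(\nu)$ define
$$\operatorname{Var}_n(u)=\int\!\!\int_{O_y}\rho_y\,d|D_zu_y|\;\gamma_n^\perp(dy),\qquad \operatorname{Var}(u)=\sup_n\operatorname{Var}_n(u).$$
Here $D_z$ is the Euclidean distributional gradient, and the inner integral is $+\infty$ if $u_y\notin BV_{\rm loc}(O_y)$.

**Theorem 3.** *Let $u\in L^1(\nu)$.*

*(a) The function $t\mapsto e^t\operatorname{Var}(T_tu)$ is nonincreasing and tends to $\operatorname{Var}(u)\in[0,\infty]$ as $t\to0$. If $u\in L^2(\nu)$ or $\operatorname{Var}(u)<\infty$, then $T_tu\in W^{1,1}(\nu)$ for $t>0$ and*
$$\int|\nabla T_tu|\,d\nu=\operatorname{Var}(T_tu)\le e^{-t}\operatorname{Var}(u).$$

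*(b) Suppose $\Omega=\{U<\infty\}$ is open and $U$ is locally Lipschitz on $\Omega$. Then $\operatorname{Var}(u)<\infty$ if and only if the distributional gradient of $u$ with respect to $\nu$ is an $H$-valued measure of finite variation on $\Omega$. In that case $\operatorname{Var}(u)$ is its total variation.*

In particular, on a convex open set, (1) holds without the boundary hypothesis and with the factor $e^{-t}$ in the inequality. The function need not be square integrable or have a BV extension to $X$. The factor is attained for $\Omega=X$ and $u=x_1$.

The main new ingredient is the entropy comparison in Section 3, which uses the curvature of $X$ and nothing about $\partial\Omega$.

## 2. Standard facts

Rescale the norm of $X$ so that $\|h\|_X\le|h|$ on $H$. The semigroup $T_t$ is symmetric and Markovian, and $T_t1=1$. The spectral theorem gives
$$\|\nabla T_tf\|_2\le t^{-1/2}\|f\|_2,\qquad \|\partial_t\nabla T_tf\|_2\le t^{-3/2}\|f\|_2.\tag{2}$$
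On $W^{1,2}(X)$ we have $\nabla P_t=e^{-t}P_t\nabla$.

We use the following facts about $u\in\mathcal B$; see [AMMP] and [LMP, Lemmas 2.3 and 2.4].

* **Coarea.** $|Du|(X)=\int_{\mathbb R}|D1_{\{u>r\}}|(X)\,dr$.
* **Product rule.** $D(\chi u)=\chi Du+u\nabla\chi\,\gamma$ for bounded Lipschitz $\chi$.
* **Lower semicontinuity.** If $A$ is open, $v_k\in W^{1,2}(A)$ and $v_k\to u$ in $L^2(A)$, then $|Du|(A)\le\liminf\int_A|\nabla v_k|\,d\gamma$.
* **Regularisation.** $\|\nabla P_tu\|_1\le|Du|(X)$.

The last two facts imply
$$|\nabla P_tu|\,\gamma\to|Du|\quad\text{weakly as measures, as }t\to0.\tag{3}$$

Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. Then $I$ is concave, $I(0)=I(1)=0$, $I(r)=I(1-r)$ and $I''=-1/I$. Bobkov's inequality [Bo] states that
$$I\Big(\int g\,d\gamma\Big)\le\int\sqrt{I(g)^2+|\nabla g|^2}\,d\gamma$$
for Lipschitz $g:X\to[0,1]$. Apply it to $g(y)=f(e^{-\tau}x+\sqrt{1-e^{-2\tau}}\,y)$ and integrate in $x$. This gives the following inequality of Bakry and Ledoux [BL]:
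$$\int I(P_\tau f)\,d\gamma\le\int I(f)\,d\gamma+\sqrt{2\tau}\,|Df|(X).\tag{4}$$
By approximation and regularisation it holds for all $f\in\mathcal B$ with $0\le f\le1$.

We also use the **monotone convergence theorem for forms** [Si]. The supremum of an increasing sequence of closed nonnegative quadratic forms is closed. The resolvents converge strongly to its resolvent, which is extended by zero on the orthogonal complement of its domain. The semigroups, being continuous functions of the resolvents, also converge strongly.

## 3. Proof of Theorem 1(a)

We interpolate between $P_t$ and $T_t$. The computation is modelled on the action estimates of optimal transport [DS]. The joint convexity of $|J|^2/I(v)$ is used as in [BBBC].

Let $1_E\in\mathcal B$, let $0<\varepsilon<1/2$, and set $f=\varepsilon+(1-2\varepsilon)1_E$. Extend the Neumann evolution to $X$ by freezing it outside $\Omega$:
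$$v_r=1_\Omega T_rf+1_{X\setminus\Omega}f,\qquad J_r=1_\Omega\nabla T_rf .$$
Then $\varepsilon\le v_r\le1-\varepsilon$. The curve $v_r$ is continuous in $L^2(X)$ for $r\ge0$ and $C^1$ for $r>0$. Functions in $W^{1,2}(X)$ restrict to $W^{1,2}(\Omega)$, so
$$\int\varphi\,\partial_rv_r\,d\gamma=-\int\langle J_r,\nabla\varphi\rangle\,d\gamma\qquad(\varphi\in W^{1,2}(X)).\tag{5}$$

Put $F(r)=\int_XI(v_r)\,d\gamma$. Testing the equation on $\Omega$ with $I'(T_rf)$, and then using Cauchy–Schwarz, gives
$$F'(r)=\int\frac{|J_r|^2}{I(v_r)}\,d\gamma,\qquad G_f(r)^2\le F(r)F'(r).\tag{6}$$

Fix $t>0$. For $0\le r\le t$ put
$$\tau=\tfrac34(t-r),\qquad w_r=P_\tau v_r .$$
This curve is continuous in $L^2(X)$ on $[0,t]$ and $C^1$ on $(0,t)$, and $\varepsilon\le w_r\le1-\varepsilon$. Apply (5) with $\varphi=P_\tau(I'(w_r))$. The commutation formula and the symmetry of $P_\tau$ yield
$$
\frac d{dr}\int I(w_r)\,d\gamma
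=\int\frac{-\frac34|\nabla w_r|^2+e^{-\tau}\langle P_\tau J_r,\nabla w_r\rangle}{I(w_r)}\,d\gamma
\le\frac13\int\frac{|P_\tau J_r|^2}{I(w_r)}\,d\gamma .
$$
By Cauchy–Schwarz and the concavity of $I$,
$$|P_\tau J_r|^2\le P_\tau\Big(\frac{|J_r|^2}{I(v_r)}\Big)P_\tau\big(I(v_r)\big)\le P_\tau\Big(\frac{|J_r|^2}{I(v_r)}\Big)I(w_r).$$
Hence $\frac d{dr}\int I(w_r)\,d\gamma\le\frac13F'(r)$. Integrating over $(0,t)$ and using (4),
$$F(t)-\tfrac13\big(F(t)-F(0)\big)\le\int I(P_{3t/4}f)\,d\gamma\le F(0)+\sqrt{3t/2}\;|D1_E|(X).$$
Since $F(0)=I(\varepsilon)$, this says
$$F(t)\le I(\varepsilon)+\tfrac32\sqrt{3t/2}\;|D1_E|(X).$$

By (6), $\int_0^tG_f^2\,dr\le F(t)^2/2$. Also $G_f=(1-2\varepsilon)G_{1_E}$. Letting $\varepsilon\to0$ gives
$$\int_0^tG_{1_E}(r)^2dr\le\frac{27}{16}\,t\,|D1_E|(X)^2 .$$

If $|u|\le M$, write $u=-M+\int_{-M}^M1_{\{u>r\}}\,dr$ in $L^2$. Minkowski's inequality and the coarea formula give (a). For general $u\in\mathcal B$, apply this to the truncations of $u$, and use (2) and Fatou's lemma. ∎

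## 4. Proof of Theorem 1(b)

We first record the Davies–Gaffney estimate, proved by Davies's method [Da].

**Lemma 4.** *Let $A,B\subset X$ be Borel sets at distance at least $\delta\ge0$. If $f\in L^2(\Omega)$ vanishes outside $B$, then*
$$\|T_tf\|_{L^2(A\cap\Omega)}+\sqrt t\,\|\nabla T_tf\|_{L^2(A\cap\Omega)}\le3e^{-\delta^2/(24t)}\|f\|_2 .$$

*Proof.* Put $v_s=T_sf$ and $\xi=\exp(\alpha\min\{\operatorname{dist}(\cdot,B),\delta\})$, with $\alpha\ge0$. Testing the equation with $\xi^2v_s$ gives
$$\frac d{ds}\|\xi v_s\|_2^2+\|\xi\nabla v_s\|_2^2\le4\alpha^2\|\xi v_s\|_2^2 .$$
Gronwall's lemma with $\alpha=\delta/(4t)$ yields
$$\|v_t\|^2_{L^2(A\cap\Omega)}+\int_0^t\|\nabla v_s\|^2_{L^2(A\cap\Omega)}ds\le e^{-\delta^2/(4t)}\|f\|_2^2 .$$
Use this at time $2t$. For $0<\kappa\le1$, compare $\nabla v_t$ with its average over $[t,t+\kappa t]$ by means of (2). We obtain
$$\sqrt t\,\|\nabla v_t\|_{L^2(A\cap\Omega)}\le\big(\kappa^{-1/2}e^{-\delta^2/(16t)}+\kappa\big)\|f\|_2 .$$
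Take $\kappa=e^{-\delta^2/(24t)}$. ∎

We may assume $\emptyset\ne\Omega\ne X$. Put $d=\operatorname{dist}(\cdot,\partial\Omega)$ and
$$R_u(t)=\int_\Omega|\nabla T_tu-\nabla P_tu|\,d\gamma .$$

**Lemma 5.** *We have $R_u(t)\to0$ as $t\to0$ in each of these cases:*

*(i) $u\in W^{1,2}(X)$;*

*(ii) $u\in L^2(X)$ vanishes on $\{d<2\delta\}$ for some $\delta>0$.*

*Proof.* Case (i) holds because each semigroup is strongly continuous on its form domain.

In case (ii), put $g_s=T_su-P_su$ on $\Omega$, and let $\Sigma=\Omega\cap\{d\le\delta\}$. By Lemma 4, applied on $\Omega$ and on $X$, the norms of $g_s$ and $\nabla g_s$ in $L^2(\Sigma)$ are $O(s^k)$ for every $k$.

Choose a Lipschitz $\eta:X\to[0,1]$ that equals $1$ on $\Omega\setminus\Sigma$ and vanishes outside $\Omega\cap\{d>\delta/2\}$. Then $\eta^2g_s$, extended by zero, belongs to $W^{1,2}(X)$. It is a test function for both equations, so
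$$\frac d{ds}\|\eta g_s\|_2^2+2\|\eta\nabla g_s\|_2^2=-4\int_\Sigma\eta g_s\langle\nabla\eta,\nabla g_s\rangle\,d\gamma=O(s^k).$$
Since $g_0=0$, we get $\int_0^{2t}\|\nabla g_s\|_{L^2(\Omega)}^2ds=O(t^k)$ for every $k$. Comparing $\nabla g_t$ with its average over $[t,t+t^2]$ and using (2) gives $\|\nabla g_t\|_{L^2(\Omega)}=O(\sqrt t)$. ∎

**Lemma 6.** *Let $\mathcal N$ be a seminorm on $\mathcal B$ with $\mathcal N(u)\le C|Du|(X)$. Suppose it vanishes on the elements of $\mathcal B$ of types (i) and (ii). Then $\mathcal N(u)\le2C|Du|(\partial\Omega)$ for all $u\in\mathcal B$.*

*Proof.* Take a Lipschitz $\chi:X\to[0,1]$ equal to $1$ on $\{d<2\delta\}$ and to $0$ on $\{d>3\delta\}$. Write
$$u=\chi P_\varepsilon u+(1-\chi)u+\chi(u-P_\varepsilon u).$$
The first two terms are of types (i) and (ii). By the product rule,
$$\mathcal N(u)\le C\Big(\int\chi\,d|Du|+\int\chi|\nabla P_\varepsilon u|\,d\gamma+\|\nabla\chi\|_\infty\|u-P_\varepsilon u\|_1\Big).$$
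By (3), the right side tends to $2C\int\chi\,d|Du|$ as $\varepsilon\to0$. Now let $\delta\to0$. ∎

To prove Theorem 1(b), take
$$\mathcal N(u)=\limsup_{t\to0}\Big(\frac1t\int_0^tR_u(s)^2ds\Big)^{1/2}.$$
By Theorem 1(a) and Lemma 5, Lemma 6 applies with $C=1+3\sqrt3/4$.

Suppose $|Du|(\partial\Omega)=0$. Then $\mathcal N(u)=0$, and (3) gives $\int_\Omega|\nabla P_su|\,d\gamma\to|Du|(\Omega)$. Together these prove the mean square limit.

That limit implies $\liminf_{t\to0}G_u(t)\le|Du|(\Omega)$. With part (a) and dominated convergence, it also gives
$$\int_\Omega|\nabla\lambda(\lambda-L)^{-1}u|\,d\gamma\le\lambda^2\int_0^\infty e^{-\lambda t}\int_0^tG_u(s)\,ds\,dt\longrightarrow|Du|(\Omega).$$
Both reverse inequalities follow from lower semicontinuity. ∎

## 5. Proof of Theorem 2(a)

We may take $(X,\gamma)=(\mathbb R^n,\gamma_n)$. It suffices to prove
$$\limsup_{t\to0}G_u(t)\le C_n|Du|(X)\qquad(u\in\mathcal B).\tag{7}$$
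Lemma 6 then applies to $\mathcal N(u)=\limsup_{t\to0}R_u(t)$, and (3) finishes the proof. Constants in this section depend only on $n$.

Fix $1<q<p=1+1/(2n)$. By Stein's theorem [St], a symmetric Markov semigroup satisfies $\|\partial_tT_tf\|_q\le Ct^{-1}\|f\|_q$. Let $f$ lie between two positive constants and put $v=T_tf$. Then
$$(q-1)\int_\Omega v^{q-2}|\nabla v|^2d\gamma=-\int_\Omega v^{q-1}\partial_tv\,d\gamma\le Ct^{-1}\|f\|_q^q .$$
Hölder's inequality gives
$$\|\nabla v\|_q^q\le\Big(\int_\Omega v^{q-2}|\nabla v|^2d\gamma\Big)^{q/2}\Big(\int_\Omega v^q\,d\gamma\Big)^{1-q/2}\le Ct^{-q/2}\|f\|_q^q .$$
This extends to all $f$ by approximation and by splitting into positive and negative parts. Riesz–Thorin interpolation with Lemma 4 yields
$$\|\nabla T_t(1_Bf)\|_{L^p(A\cap\Omega)}\le Ct^{-1/2}e^{-c\operatorname{dist}(A,B)^2/t}\|f\|_{L^p(B)}.\tag{8}$$

By (2), the region $\{|x|>t^{-1/2}\}$ contributes at most
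$$\gamma(|x|>t^{-1/2})^{1/2}\,t^{-1/2}\|u\|_2=o(1)$$
to $G_u(t)$. For $t\le1$, tile $\mathbb R^n$ by a grid of cubes of side $\sqrt t$, and consider the cubes $Q$ that meet $\{|x|\le t^{-1/2}\}$. Let $u_Q$ be the Lebesgue mean of $u$ on $Q$. Let $Q_j=(2j+1)Q$ be the concentric dilates for $j\ge0$, and set $Q_{-1}=\emptyset$.

On $Q_j$ the Gaussian density varies by a factor of at most $e^{C(1+j+tj^2)}$. Since $p(n-1)\le n$, the Euclidean Sobolev–Poincaré inequality for BV functions on $Q_j$ gives
$$\gamma(Q)^{1-1/p}\|u-u_Q\|_{L^p(Q_j,\gamma)}\le\sqrt t\;e^{C(1+j+tj^2)}|Du|(Q_j).$$
Powers of $2j+1$, including the cost of replacing the mean on $Q_j$ by $u_Q$, have been absorbed into the exponential.

Now $\nabla T_tu=\nabla T_t(u-u_Q)$. Decompose $u-u_Q$ over the sets $Q_j\setminus Q_{j-1}$, and apply Hölder's inequality and (8):
$$\int_{Q\cap\Omega}|\nabla T_tu|\,d\gamma\le C\sum_{j\ge0}e^{-cj^2+C(j+tj^2)}|Du|(Q_j).$$
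For fixed $j$, each point belongs to at most $(2j+2)^n$ of the cubes $Q_j$. Summing over $Q$, with $t$ so small that $Ct\le c/2$, proves (7). ∎

## 6. Proof of Theorem 2(b)

Put $\|u\|_*=\|u\|_\infty+\|\nabla u\|_{L^1(\gamma)}$. We construct finite-dimensional open sets $O$ and functions $u$ for which $\sup_tG^O_u(t)/\|u\|_*$ is arbitrarily large, and then combine them.

**Step 1: a one-dimensional weight.** Fix $0\le\phi\in C_c^\infty(0,1)$ with $\int\phi e^x\,dx=1$, and let $C_0=\int|\phi'|e^{2x}dx$. For a large integer $N$ put
$$\Delta=N^3,\qquad a=N^5,\qquad b=a+N^4,\qquad t_1=a-\Delta,\qquad t_2=a+2\Delta .$$
Define $\omega(x)=e^x$ on $[0,a]$ and $\omega(x)=e^{a+N(x-a)}$ on $[a,b]$. Then $\omega(x)\le e^{2x}$.

Let $S_t$ be the Neumann semigroup of $\int_0^b|v'|^2\omega\,dx$ in $L^2(\omega\,dx)$, and let $\psi(x)=(x-a)^+$. We claim that for large $N$,
$$\frac1{t_2-t_1}\int_0^b(S_{t_2}\phi-S_{t_1}\phi)\,\psi\,\omega\,dx\ge\frac N4.\tag{9}$$

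The measure $(S_t\phi)\omega\,dx$ is the law at time $t$ of the diffusion
$$dZ=(\omega'/\omega)(Z)\,dt+\sqrt2\,dB,$$
reflected at $0$ and $b$, with initial law $\phi\omega\,dx$. Its drift is $1$ below $a$ and $N$ above $a$. By Doob's inequality, the event $\{\sup_{t\le2a}\sqrt2|B_t|\le\Delta/4\}$ has probability at least $1-64/N$. On this event the following hold.

* Until $Z$ hits $a$, we have $Z_t\le1+t+\Delta/2$. To see this, integrate from the last zero of $Z$, or from time $0$ if there is none. Hence $Z_{t_1}<a$.
* Until $Z$ hits $b$, we have $Z_t\ge t-\Delta/4$, so the drift is $N$ after time $a+\Delta$. If $b$ were not hit by time $t_2$, then $Z_{t_2}\ge a+\Delta+N\Delta-\Delta/4>b$, which is impossible.
* Integrating from the last visit to $b$ before $t_2$ therefore gives $Z_{t_2}\ge b-\Delta/2$.

Since $0\le\psi\le N^4$, we obtain $\mathbb E\psi(Z_{t_2})-\mathbb E\psi(Z_{t_1})\ge(1-o(1))N^4$. As $t_2-t_1=3N^3$, (9) follows.

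**Step 2: a weight dominated by a Gaussian measure.** Choose $n$ so large that
$$\tfrac12e^{2x}\le g(x):=(1+2x/n)^{n-1}\le e^{2x}\qquad(0\le x\le b).$$
For small $\varepsilon$, the unit ball of $\mathbb R^n$ contains $K\ge c\varepsilon^{-n}$ disjoint closed balls of radius $\varepsilon(n/2+b)$, where $c>0$ does not depend on $\varepsilon$. Let $z_k$ be their centres. On the $k$-th ball put
$$x(z)=|z-z_k|/\varepsilon-n/2 .$$
Let $A$ be the union of the $K$ annuli $\{0<x(z)<b\}$. On $A$ define
$$u=\phi(x),\qquad\Psi=\varepsilon\psi(x),\qquad\theta=\frac18\,e^{|z|^2/2}\,\frac{\omega(x)}{g(x)},$$
and extend $u$ by zero to $\mathbb R^n$. Then $u$ is smooth and $|\nabla\Psi|\le1$. The function $\theta$ is Lipschitz, bounded away from $0$, and at most $1/2$.

The image of $(2\pi)^{-n/2}dz|_A$ under $z\mapsto x(z)$ is $\kappa g(x)\,dx$, where $\kappa=c_nK\varepsilon^n$ stays bounded away from $0$ as $\varepsilon\to0$. Thus $\|\nabla u\|_1\le C_0\kappa/\varepsilon$. Fix $\varepsilon$ so small that $\|u\|_*\le2C_0\kappa/\varepsilon$.

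Let $S^\theta_t$ be the Neumann semigroup of $\int_A|\nabla v|^2\theta\,d\gamma_n$ in $L^2(A,\theta\gamma_n)$. The measure $\theta\gamma_n$ is radial on each annulus, and its image under $x$ is $\frac\kappa8\omega\,dx$. Hence $S^\theta_{\varepsilon^2t}u=(S_t\phi)(x)$. With $\tau_i=\varepsilon^2t_i$, (9) gives
$$\Lambda:=\frac1{\tau_2-\tau_1}\int_A(S^\theta_{\tau_2}u-S^\theta_{\tau_1}u)\,\Psi\,\theta\,d\gamma_n\ge\frac{N\kappa}{32\varepsilon}\ge\frac N{64C_0}\|u\|_* .\tag{10}$$

**Step 3: replacing the weight by an open set.** We use a thin-domain limit, in the spirit of [HR]. For $m\in4\mathbb N$ and integers $j$ with $m/4\le j<3m/4$, set
$$O_{m,j}=\{(z,s)\in A\times\mathbb R:\ j<m\Phi(s)<j+\theta(z)\},\qquad O_m=\bigcup_jO_{m,j}.$$
The sets $O_{m,j}$ are bounded and Lipschitz, with disjoint closures. So the Neumann form on $O_m$ is the direct sum of their Neumann forms.

On $O_{m,j}$ use the coordinates $(z,\sigma)\in A\times(0,1)$, where $\sigma=(m\Phi(s)-j)/\theta(z)$. The measure $m\gamma_{n+1}$ becomes $\mu=\theta\gamma_n\otimes d\sigma$. The Neumann form, multiplied by $m$, becomes
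$$\mathfrak q_\beta(v)=\int\Big(|\nabla_zv-\sigma\,\partial_\sigma v\,\nabla\log\theta|^2+\beta^2|\partial_\sigma v|^2\Big)d\mu,\qquad v\in H^1(A\times(0,1)),$$
with the variable coefficient $\beta=m\Phi'(s)/\theta(z)\ge m/2$.

For constant $\beta\uparrow\infty$, these closed forms increase to a form $\mathfrak q_\infty$. It is finite exactly on the $H^1$ functions independent of $\sigma$, where it equals $\int_A|\nabla v|^2\theta\,d\gamma_n$.

The form of $O_{m,j}$ lies between $\mathfrak q_{m/2}$ and $\mathfrak q_\infty$. The corresponding resolvents at $1$ therefore satisfy
$$0\le\mathcal R_{m,j}-\mathcal R_\infty\le\mathcal R_{m/2}-\mathcal R_\infty\le1.$$
By monotone convergence of forms,
$$\|(\mathcal R_{m,j}-\mathcal R_\infty)f\|_{L^2(\mu)}^2\le\big((\mathcal R_{m/2}-\mathcal R_\infty)f,f\big)_{L^2(\mu)}\to0 .$$
So the resolvents, and hence the semigroups, converge strongly and uniformly in $j$.

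Regard $u$ and $\Psi$ as functions of $(z,s)$. There are $m/2$ values of $j$, each contributing with a factor $1/m$. Thus
$$\frac1{\tau_2-\tau_1}\int_{O_m}(T_{\tau_2}u-T_{\tau_1}u)\,\Psi\,d\gamma_{n+1}\longrightarrow\frac\Lambda2 .$$
The left side is the average over $t\in[\tau_1,\tau_2]$ of $-\int_{O_m}\langle\nabla T_tu,\nabla\Psi\rangle\,d\gamma_{n+1}$, which is at most $G^{O_m}_u(t)$. By (10), for large $m$,
$$\sup_{t>0}G_u^{O_m}(t)\ge\frac N{200C_0}\|u\|_* .\tag{11}$$

**Step 4: one set and one function.** Let $p_k=\gamma_1((2k,2k+1))$ for $k\ge1$. By (11), there are bounded Lipschitz open sets $O^k\subset\mathbb R^{n_k}$ and smooth functions $u_k$ with
$$\|u_k\|_*=1,\qquad\sup_tG^{O^k}_{u_k}(t)\ge k/p_k.$$
In $X$ define
$$\Omega_k=\{2k<x_1<2k+1,\ (x_2,\dots,x_{n_k+1})\in O^k\},\qquad\Omega=\bigcup_k\Omega_k .$$
The union is locally finite, so $\gamma(\partial\Omega)=0$.

Regard $u_k$ as a function of $(x_2,\dots,x_{n_k+1})$. Each $\Omega_k$ is at positive distance from the rest of $\Omega$, so the form on $\Omega$ splits as a direct sum. By Fubini's theorem, the evolution of $u_k$ on $O^k$ solves the weak equation on $\Omega_k$. Hence $G^\Omega_{u_k}\ge p_kG^{O^k}_{u_k}$.

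Consider the operators $u\mapsto\nabla T_tu$, $t>0$, from the Banach space $(W^{1,1}(X,\gamma)\cap C_b(X),\|\cdot\|_*)$ to $L^1(\Omega;H)$. Each is bounded by (2), and we have shown that their norms are unbounded. The Banach–Steinhaus theorem gives $u$ with $\sup_tG_u(t)=\infty$. By (2), this forces $\limsup_{t\to0}G_u(t)=\infty$. Finally, $|Du|=|\nabla u|\gamma$ vanishes on $\partial\Omega$. ∎

## 7. Proof of Theorem 3

Instead of approximating the convex set, we let only the first $n$ coordinates diffuse.

### A finite-dimensional lemma

Let $m=\rho\,dz$ on $\mathbb R^n$, where $\rho e^{|z|^2/2}$ is log-concave and $O=\operatorname{int}\{\rho>0\}\ne\emptyset$. Put
$$\operatorname{var}(f)=\int_O\rho\,d|D_zf|,\qquad H^1(m)=\{f\in W^{1,1}_{\rm loc}(O):f,|\nabla f|\in L^2(m)\}.$$
Let $S_t$ be the semigroup of the closed form $\int|\nabla f|^2dm$ on $H^1(m)$.

**Lemma 7.** *The space $C_c^\infty(\mathbb R^n)$ is dense in $H^1(m)$. Moreover,*
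$$|\nabla S_tf|\le e^{-t}S_t|\nabla f|\qquad(f\in H^1(m)),\tag{12}$$
$$\int|\nabla S_tf|\,dm\le e^{-t}\operatorname{var}(f)\qquad(f\in L^2(m)).\tag{13}$$

*Proof.* Take $\rho$ upper semicontinuous, and translate so that $0\in O$. Since $\rho$ is bounded and log-concave, $\rho(z/r)\le C\rho(z)$ for $1/2\le r<1$. The dilations $f\mapsto f_r=f(r\,\cdot)$ are therefore uniformly bounded on $L^2(m)$. They tend strongly to the identity as $r\uparrow1$, as one checks on $C_c(O)$.

In the following approximations, truncation and cutoff reduce us to bounded $f$ with bounded support. If $f\in H^1(m)$, then $f_r\to f$ in $H^1(m)$. Each $f_r$ is locally $H^1$ on the neighbourhood $O/r$ of $\overline O$, so it can be mollified there. This proves density.

If $\operatorname{var}(f)<\infty$, dominated convergence gives
$$\int_{\overline O}\rho\,d|D_zf_r|=r^{1-n}\int_O\rho(z/r)\,d|D_zf|\to\operatorname{var}(f).$$
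Mollifying $f_r$ and using the upper semicontinuity of $\rho$, we obtain $f_k\in C_c^\infty(\mathbb R^n)$ with
$$f_k\to f\ \text{ in }L^2(m),\qquad\limsup_k\int|\nabla f_k|\,dm\le\operatorname{var}(f).$$

By density, our form is the Cheeger energy of $(\overline O,|\cdot|,m)$. Since $-\log\rho$ is $1$-convex, this is an $\mathrm{RCD}(1,\infty)$ space [AGS]. Savaré's theorem [Sa] states that (12) holds on every such space. Integrating (12) for $f_k$ and letting $k\to\infty$ gives (13). ∎

### Properties of the variation

The inner integral defining $\operatorname{Var}_n$ is the supremum of $\int u_y\operatorname{div}\xi\,dz$ over $\xi\in C_c^1(O_y;\mathbb R^n)$ with $|\xi|\le\rho_y$. It suffices to use fields from a fixed countable family. This gives measurability in $y$. By Fatou's lemma, it also gives lower semicontinuity of $\operatorname{Var}_n$ and $\operatorname{Var}$ in $L^1(\nu)$.

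For $k<n$, almost every section of $O_y$ in the first $k$ variables is the open set of the corresponding $k$-dimensional fibre. Indeed, both are open convex sets and they differ by a null set. Euclidean slicing of Sobolev and BV functions (cf. [AFP, §3.11]) then shows that $\operatorname{Var}_k\le\operatorname{Var}_n$, and that the fibre gradients $\nabla_n=(\partial_1,\dots,\partial_n)$ are consistent.

A sequence that is Cauchy in the $W^{1,1}(\nu)$ norm has a subsequence converging in $W^{1,1}_{\rm loc}(O_y)$ for almost every $y$. This proves closability of $\nabla$. It also gives
$$\operatorname{Var}(v)=\int|\nabla v|\,d\nu\qquad(v\in W^{1,1}(\nu)).$$

### Proof of (a)

**Step 1: the maximal form.** Define $\mathcal E_n(v)=\int|\nabla_nv|^2d\nu$ for those $v\in L^2(\nu)$ with $v_y\in H^1(\rho_y\,dz)$ for almost every $y$, and $\mathcal E_n(v)=+\infty$ otherwise. These forms are closed and increase to a closed form $\mathcal E$. Its domain $\mathcal W$ contains $W^{1,2}(\nu)$. Let $T^n_t$ and $\overline T_t$ be the corresponding semigroups, so that $T_t^n\to\overline T_t$ strongly.

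The semigroup $T^n_t$ acts on almost every fibre as the semigroup of Lemma 7. For the resolvents, this follows by testing with $\varphi(z)\zeta(y)$, where $\zeta$ is bounded and Borel and $\varphi$ ranges over a countable $C^1$-dense subset of $C_c^\infty(\mathbb R^n)$, and then using the density statement of Lemma 7. Euler's formula transfers the identity to the semigroups.

For $u\in L^2(\nu)$ and $k\le n$, (13) now gives $\operatorname{Var}_k(T^n_tu)\le e^{-t}\operatorname{Var}(u)$. Let $n\to\infty$ and then $k\to\infty$:
$$\operatorname{Var}(\overline T_tu)\le e^{-t}\operatorname{Var}(u).\tag{14}$$
Similarly, if $f$ is bounded and Lipschitz, (12) shows that $v=\overline T_tf$ satisfies
$$|v|\le M:=\|f\|_\infty,\qquad|\nabla_kv|\le\ell:=\|\nabla f\|_\infty\quad\text{for all }k.$$

**Step 2: $\overline T_t=T_t$.** The functions $v=\overline T_tf$ just described are dense in $\mathcal W$. So it suffices to show that each belongs to $W^{1,2}(\nu)$. We use a McShane extension, as in [BPS, §2]. For $\gamma$ restricted to an $H$-open, $H$-convex set, the equality of the two Sobolev spaces is due to Hino [Hi].

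Choose a Borel version with $|v|\le M$. Since $O_y$ is convex, almost every $v_y$ has an $\ell$-Lipschitz version. For each $n$, discard the exceptional fibres, the points outside $O_y$, and the points that are not Lebesgue points of $v_y$. This leaves a Borel set $A$ of full $\nu$-measure on which
$$|v(x+h)-v(x)|\le\ell|h|\qquad(x,\,x+h\in A,\ h\in H_0),$$
where $H_0$ is the rational span of $(h_i)$. Set
$$\tilde v(x)=\min\Big\{M,\ \inf_{h\in H_0,\ x+h\in A}\big(v(x+h)+\ell|h|\big)\Big\}.$$
This function is bounded and Borel, equals $v$ on $A$, and is $\ell$-Lipschitz along $H_0$ everywhere.

The conditional expectations $\int\tilde v(z,y)\,\gamma_n^\perp(dy)$ are $\ell$-Lipschitz under rational translations. By mollification, they have $\ell$-Lipschitz versions on $\mathbb R^n$. They converge to $\tilde v$ boundedly and $\gamma$-almost everywhere, hence to $v$ in $L^2(\nu)$. They are bounded in $W^{1,2}(\nu)$, so $v\in W^{1,2}(\nu)$.

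**Step 3: integrable data.** Let $u\in L^1(\nu)$ with $\operatorname{Var}(u)<\infty$, and let $u^M$ be its truncation at $\pm M$. The coarea formula on the fibres, followed by $n\to\infty$, gives
$$\operatorname{Var}(u)=\operatorname{Var}(u^M)+\operatorname{Var}(u-u^M).$$
Lower semicontinuity then gives $\operatorname{Var}(u-u^M)\to0$. By (14), $T_tu^M$ is Cauchy in $W^{1,1}(\nu)$. Thus $T_tu\in W^{1,1}(\nu)$, and (14) holds for $u$.

Inequality (14) is trivial when $\operatorname{Var}(u)=\infty$, so it holds on all of $L^1(\nu)$. Applying it to $T_su$ gives the monotonicity. Lower semicontinuity and the strong continuity of $T_t$ on $L^1(\nu)$ give the limit. ∎

### Proof of (b)

An $H$-valued measure $\mu=\sum_i\mu_ih_i$ on $\Omega$ is the distributional gradient of $u$ if
$$\int u\,\big(\partial_i\varphi-(x_i+\partial_iU)\varphi\big)\,d\nu=-\int\varphi\,d\mu_i\tag{15}$$
for all $i$ and all Lipschitz $\varphi$ supported in a sufficiently small ball about any given point of $\Omega$. This identity determines $\mu$. When $U=0$ on $\Omega$ and $u\in\mathcal B$, it holds with $\mu=Du|_\Omega$ by [LMP, Lemma 2.4].

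Write $\rho(z,y)=\rho_y(z)$. For $i\le n$, the left side of (15) equals $\iint u\,\partial_i(\rho\varphi)\,dz\,d\gamma_n^\perp$. Let $B\subset\Omega$ be an open set on which $\rho_y|D_zu_y|\otimes\gamma_n^\perp(dy)$ is finite. This measure is then the total variation measure of
$$\mu^n=\rho_yD_zu_y\otimes\gamma_n^\perp(dy)$$
on $B$. Integration by parts on the fibres shows that $\mu^n$ satisfies (15) on $B$ for $i\le n$.

If $\operatorname{Var}(u)<\infty$, take $B=\Omega$. The measures $\mu^n$ are consistent by uniqueness. They are therefore the projections of one $H$-valued measure, whose total variation is $\sup_n\operatorname{Var}_n(u)$.

Conversely, suppose $\mu$ exists and has finite variation. Fix $n$. Take a ball $B$ so small that (15) holds on $2B\subset\Omega$ and that $\rho$ and $1/\rho$ are Lipschitz there. Let $\eta_\varepsilon$ be an even mollifier in $z$. For Lipschitz $\zeta$ vanishing outside $B$, insert $\varphi=\rho^{-1}(\zeta*\eta_\varepsilon)$ in (15). For small $\varepsilon$ and $i\le n$ this gives
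$$\Big|\iint\zeta\,\partial_i(u*\eta_\varepsilon)\,dz\,d\gamma_n^\perp\Big|\le C\|\zeta\|_\infty .$$
Hence $\iint_B|\nabla_n(u*\eta_\varepsilon)|\,dz\,d\gamma_n^\perp\le nC$.

By lower semicontinuity on the fibres and Fatou's lemma, $\mu^n$ is a finite measure on $B$. By uniqueness it equals $(\mu_1,\dots,\mu_n)$ there. Countably many such balls cover $\Omega$, so
$$\operatorname{Var}_n(u)=|(\mu_1,\dots,\mu_n)|(\Omega)\uparrow|\mu|(\Omega).\qquad∎$$

## References

* **[AFP]** L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
* **[AGS]** L. Ambrosio, N. Gigli, G. Savaré, Metric measure spaces with Riemannian Ricci curvature bounded from below, *Duke Math. J.* 163 (2014).
* **[AMM]** D. Addona, G. Menegatti, M. Miranda Jr., Characterization of BV functions on open domains: the Gaussian case and the general case, arXiv:1902.09889.
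* **[AMMP]** L. Ambrosio, S. Maniglia, M. Miranda Jr., D. Pallara, BV functions in abstract Wiener spaces, *J. Funct. Anal.* 258 (2010).
* **[AMPP]** L. Angiuli, M. Miranda Jr., D. Pallara, F. Paronetto, BV functions and parabolic initial boundary value problems on domains, *Ann. Mat. Pura Appl.* 188 (2009).
* **[AnFP]** L. Angiuli, S. Ferrari, D. Pallara, On functions of bounded variation on convex domains in Hilbert spaces, arXiv:2006.07181.
* **[BBBC]** D. Bakry, F. Baudoin, M. Bonnefont, D. Chafaï, On gradient bounds for the heat kernel on the Heisenberg group, arXiv:0710.3139.
* **[BL]** D. Bakry, M. Ledoux, Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, *Invent. Math.* 123 (1996).
* **[Bo]** S. G. Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space, *Ann. Probab.* 25 (1997).
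* **[BPS]** V. I. Bogachev, A. Yu. Pilipenko, A. V. Shaposhnikov, Sobolev functions on infinite-dimensional domains, arXiv:1309.5475.
* **[Da]** E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, *J. Anal. Math.* 58 (1992).
* **[DS]** S. Daneri, G. Savaré, Eulerian calculus for the displacement convexity in the Wasserstein distance, *SIAM J. Math. Anal.* 40 (2008).
* **[FH]** M. Fukushima, M. Hino, On the space of BV functions and a related stochastic calculus in infinite dimensions, *J. Funct. Anal.* 183 (2001).
* **[Hi]** M. Hino, Dirichlet spaces on H-convex sets in Wiener space, arXiv:1105.3300.
* **[HR]** J. K. Hale, G. Raugel, Reaction-diffusion equation on thin domains, *J. Math. Pures Appl.* 71 (1992).
* **[LMP]** A. Lunardi, M. Miranda Jr., D. Pallara, BV functions on convex domains in Wiener spaces, arXiv:1403.5770.
* **[Sa]** G. Savaré, Self-improvement of the Bakry–Émery condition and Wasserstein contraction of the heat flow in RCD(K,∞) metric measure spaces, *Discrete Contin. Dyn. Syst.* 34 (2014).
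* **[Si]** B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, *J. Funct. Anal.* 28 (1978).
* **[St]** E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton, 1970, Chapter III.
* **[Stu]** K.-T. Sturm, Gradient and transport estimates for heat flow on nonconvex domains, arXiv:2502.01915.
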